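\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{{\bar{\QQ}}}

\begin{document}

\title[Silverman's Height Estimate]
{Silverman's Height Estimate from the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman proved that a dominant rational map $\f:W\dashrightarrow V$
between varieties of equal dimension satisfies
$h_V(\f(P))\ge C_1h_W(P)-C_2$, with $C_1>0$, on a dense open set. We
obtain this lower bound from one application of the trivial upper bound
for the height of values of polynomials. For self-maps of~$\PP^n$ of
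degree~$d$, the same method gives Silverman's uniform estimate with
$C_1=d^{-(n-1)}$. This constant is optimal for $n\ge2$, which answers a
question of Silverman.
\end{abstract}

\maketitle

\section*{Introduction}

Two properties of the Weil height~$h$ on~$\PP^n(\Qbar)$ can be read off
from its definition. Raising the coordinates of a point to the $D$th
power multiplies its height by exactly~$D$, and applying arbitrary forms
of degree~$D$ multiplies its height by at most~$D$, up to a bounded
error. Our purpose is to show that these two facts already yield the
following lower bound.

\begin{theorem}[Silverman {\cite[Theorem~1]{Sil}}]
\label{thm:main}
Let $W$ and $V$ be quasi-projective varieties over~$\Qbar$ of equal
dimension, with heights $h_W$ and~$h_V$ attached to ample divisors. For
every dominant rational map $\f:W\dashrightarrow V$ over~$\Qbar$ there
exist a nonempty Zariski open set $U\subset W$ and constants $C_1>0$
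and~$C_2$ with
\[
  h_V\bigl(\f(P)\bigr)\ge C_1h_W(P)-C_2
  \qquad\text{for all $P\in U(\Qbar)$.}
\]
\end{theorem}

As in~\cite{Sil}, varieties are irreducible, and a height attached to an
ample divisor is, up to a positive factor and a bounded function, the
Weil height in a projective embedding.

Silverman gives two proofs. The first \cite[\S1]{Sil} resolves the
indeterminacy of~$\f$ and applies Siu's bigness criterion and Weil's
height machine. In standard variants, Siu's criterion is replaced by
Kodaira's lemma \cite[\S2.2]{Laz}, or one normalizes~$V$ in~$\Qbar(W)$ and
uses that finite pull-backs preserve ampleness. Each of these arguments
rests on the height machine and on a positivity theorem for divisors.

The second proof \cite[\S2]{Sil} is the most elementary earlier proof
that we know, and the closest to ours. It starts from the fact that each
coordinate on~$W$ is algebraic over~$\f^*\Qbar(V)$, and then chains three
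height estimates. A coordinate is bounded in terms of the coefficients of
its equation, the coefficients are bounded in terms of~$\f(P)$ by a lemma
on rational maps, and $P$ is bounded in terms of its separate
coordinates. The lower bound really enters through the first of these,
the theorem on heights of roots \cite[VIII.5.9]{AEC}, which is itself a
sharp form of Theorem~\ref{thm:main} for the map from roots to
coefficients.

We keep that starting point, but we estimate neither roots nor individual
coordinates. Instead we read the equations, all together, as a second
formula for the power map,
\begin{equation}
  \label{eqn:key}
  [x_0^D,\dots,x_n^D]=[G_0(x,y),\dots,G_n(x,y)].
\end{equation}
Here $x$ and~$y$ are the coordinates of $P$ and~$\f(P)$, and the~$G_i$
have degree only $D-1$ in~$x$ and some degree~$e$ in~$y$. The left side
has height~$Dh(P)$. The right side has height at most
$(D-1)h(P)+eh(\f(P))+O(1)$, and the theorem follows. The details, which
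quote no theorem on heights or divisors, are in
Section~\ref{section:proof}. The device of playing a power against terms
of lower degree is classical. It underlies Cauchy's bound for the roots
of a polynomial and the Nullstellensatz proof of the height lower bound
for morphisms \cite[Theorem~B.2.5(b)]{HS}.

Treating the coordinates together also avoids the factor~$n$ that is lost
by adding their heights, and this lets the method reach the best uniform
constant on~$\PP^n$. For a self-map~$\f$ of~$\PP^n$, given by forms
without a common factor, let $h(\f)$ be the height of the projective
point formed by all their coefficients.

\begin{theorem}
\label{thm:uniform}
For all $n,d\ge1$ there exist $C_2$ and~$C_3$, depending only on $n$
and~$d$, such that every dominant rational map
$\f:\PP^n\dashrightarrow\PP^n$ of degree~$d$ over~$\Qbar$ satisfies
\[
  h\bigl(\f(P)\bigr)\ge\frac{1}{d^{n-1}}\,h(P)-C_2h(\f)-C_3
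\]
at all algebraic points~$P$ of a nonempty Zariski open set~$U_\f$.
\end{theorem}

With an unspecified positive constant in place of~$d^{-(n-1)}$, this is
\cite[Theorem~2]{Sil}, proved there by induction over subvarieties of the
parameter space of dominant maps. Silverman measures the best constant as
follows.

\begin{definition}
The \emph{height expansion coefficient} of $\f:\PP^n\dashrightarrow\PP^n$
is
\[
  \mu(\f)=\sup_U\;
  \liminf_{\substack{P\in U(\Qbar)\\ h(P)\to\infty}}
  \frac{h\bigl(\f(P)\bigr)}{h(P)},
\]
where $U$ runs over the nonempty open sets on which $\f$ is defined. Its
infimum over dominant maps of degree~$d$ is
denoted~$\overline\mu_d(\PP^n)$.
\end{definition}

He obtains $0<\overline\mu_d(\PP^n)\le d^{-(n-1)}$ for $n,d\ge2$ and asks
for the exact value; see also \cite[\S15]{Trends}. We have not found the
answer in the literature.

\begin{corollary}
\label{cor:mu}
If $n\ge2$ and $d\ge1$, then $\overline\mu_d(\PP^n)=d^{-(n-1)}$.
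\end{corollary}

Theorem~\ref{thm:uniform} and Corollary~\ref{cor:mu} are proved in
Sections~\ref{section:uniform} and~\ref{section:mu}. Nothing in those
sections is needed for Theorem~\ref{thm:main}.

\section{A triangle inequality proof of Theorem~\ref{thm:main}}
\label{section:proof}

We first record the two facts mentioned at the start. For a nonzero
vector~$x$ over a number field~$k$, put $|x|_v=\max_i|x_i|_v$ and
\[
  h(x)=\sum_v\frac{[k_v:\QQ_v]}{[k:\QQ]}\log|x|_v,
\]
where $|\cdot|_v$ runs over the extensions to~$k$ of the usual absolute
values of~$\QQ$. By the product formula, $h(x)$ depends only on the
projective point~$[x]$. Clearly
\begin{equation}
  \label{eqn:power}
  h(x_0^D,\dots,x_n^D)=Dh(x).
\end{equation}
Let $G=(G_0,\dots,G_r)$ be a list of forms of bidegree~$(a,b)$ in two
sets of variables, each form having at most~$N$ terms. Write $|G|_v$ and
$h(G)$ for the norm and the height of the vector of all their
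coefficients. The triangle inequality says that
$|G(x,y)|_v\le\max(1,|N|_v)\,|G|_v\,|x|_v^a\,|y|_v^b$. Taking logarithms
and summing over~$v$, we get
\begin{equation}
  \label{eqn:triangle}
  h\bigl(G(x,y)\bigr)\le ah(x)+bh(y)+h(G)+\log N
\end{equation}
whenever the vectors $x$, $y$ and $G(x,y)$ are nonzero.

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
We may assume that $W\subset\PP^n$ and $V\subset\PP^m$, that $h_W$
and~$h_V$ are the restrictions of~$h$, and that the zeroth coordinate
vanishes identically on neither variety. Write the inclusion of~$W$ as
$[x_0,\dots,x_n]$ and the map~$\f$ as $[y_0,\dots,y_m]$, where
$x_i,y_j\in\Qbar(W)$ and $x_0=y_0=1$.

Since $\f$ is dominant and $\dim W=\dim V$, the field~$\Qbar(W)$ has
finite degree~$D$ over $\f^*\Qbar(V)=\Qbar(y)$. So each~$x_i^D$ is a
$\Qbar(y)$-linear combination of $1,x_i,\dots,x_i^{D-1}$. Clearing a
common denominator $g(y)\ne0$ gives
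\[
  g(y)\,x_i^D=G_i(x,y)\qquad(0\le i\le n)
\]
with polynomials~$G_i$ of degree at most $D-1$ in~$x$. As $x_0=y_0=1$, we
may take the~$G_i$ to be forms of one bidegree $(D-1,e)$, with $e\ge1$.

Let $U$ be the nonempty open set on which $\f$ and all the $x_i$
and~$y_j$ are defined and $g(y)$ does not vanish. Then \eqref{eqn:key}
holds at every $P\in U(\Qbar)$, so \eqref{eqn:power}
and~\eqref{eqn:triangle} give
\begin{equation}
  \label{eqn:end}
  Dh(P)\le(D-1)h(P)+eh\bigl(\f(P)\bigr)+h(G)+\log N.
\end{equation}
Subtract $(D-1)h(P)$ and divide by~$e$.
\end{proof}

\begin{remark}
For the map $\f=[X^2,Y^2,XZ]$ considered in~\cite{Sil} we have
$y=(1,x_1^2,x_2)$, and an identity of the form~\eqref{eqn:key} is
\[
  [x_0^2,x_1^2,x_2^2]=[x_0y_0,\,x_0y_1,\,x_2y_2].
\]
Here $e=N=1$ and $h(G)=0$, so \eqref{eqn:end} recovers the inequality
$h(\f(P))\ge h(P)$ on $\{X\ne0\}$ noted there, with no error term.
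\end{remark}

\section{The sharp uniform estimate on $\PP^n$}
\label{section:uniform}

In view of~\eqref{eqn:end}, Theorem~\ref{thm:uniform} asks only for an
identity~\eqref{eqn:key} of controlled degree and height. Let $\f$ be
given by forms $f=(f_0,\dots,f_n)$ of degree~$d$ in $X=(X_0,\dots,X_n)$.
They are algebraically independent because $\f$ is dominant.

We begin with the degrees. The polynomial~$R$ in the next proof is the
Chow form of the generic fiber of~$\f$. The bound on its bidegree is of a
kind familiar in elimination theory (see, e.g., \cite{DKS}), and we prove
it by counting dimensions.

\begin{proposition}
\label{prop:degrees}
There are integers $1\le D\le d^n$ and $1\le e\le d^{n-1}$ and forms
$G_0,\dots,G_n\in\Qbar[X,Y]$ of bidegree $(D-1,e)$ such that
$G_0(X,f)\ne0$ and
\begin{equation}
  \label{eqn:linear}
  X_0^D\,G_i(X,f)=X_i^D\,G_0(X,f)\qquad(1\le i\le n).
\end{equation}
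\end{proposition}

\begin{proof}
Take further variables $Z=(Z_0,\dots,Z_n)$, put $X\cdot Z=\sum X_iZ_i$,
and consider the homomorphism
\[
  \Qbar[Y,Z]\longrightarrow A=\Qbar[X,Z]/(X\cdot Z),
  \qquad Y_i\mapsto f_i,\quad Z_i\mapsto Z_i.
\]
The ring~$A$ is a domain of dimension $2n+1$, in which the $2n+1$
elements $f_0,\dots,f_n,Z_1,\dots,Z_n$ are algebraically independent. The
kernel is therefore a prime of height one, so it is generated by one
polynomial~$R(Y,Z)$. The homomorphism takes bidegree~$(s,t)$ to
bidegree~$(ds,t)$, so $R$ is bihomogeneous, say of bidegree~$(e,D)$. We
have $e,D\ge1$, since neither the~$Z_i$ alone nor the~$f_i$ alone satisfy
a relation in~$A$.

Put $M(s)=\binom{s+n}{n}$. Since $\Qbar[Y,Z]/(R)$ injects into~$A$, for
all large $s$ and~$t$ we have
\begin{multline*}
  M(s)M(t)-M(s-e)M(t-D)\\
  \le M(ds)M(t)-M(ds-1)M(t-1).
\end{multline*}
Replace $(s,t)$ by $(\lambda s,\lambda t)$ and let $\lambda\to\infty$.
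Both sides are polynomials of degree $2n-1$ in~$\lambda$. Comparing their
leading coefficients and cancelling $n(st)^{n-1}/n!^2$, we find that
\[
  et+Ds\le d^{n-1}t+d^ns\qquad\text{for all integers $s,t\ge1$.}
\]
Hence $e\le d^{n-1}$ and $D\le d^n$.

Choose $z\in\Qbar^{n+1}$ with $R(Y,z)\ne0$. Then $\ell=X\cdot z$ and
$R(f,z)$ are nonzero polynomials in~$X$. If
$\varepsilon_0,\dots,\varepsilon_n$ is the standard basis
of~$\Qbar^{n+1}$, expanding in powers of~$\ell$ gives
\[
  R(Y,X_iz-\ell\varepsilon_i)=X_i^DR(Y,z)-\ell\,G_i(X,Y)
\]
with $G_i$ of bidegree $(D-1,e)$. Now $R(f,Z)$ is a multiple
of~$X\cdot Z$, which vanishes at $Z=X_iz-\ell\varepsilon_i$. Therefore
$\ell\,G_i(X,f)=X_i^DR(f,z)$ for $0\le i\le n$, and both assertions
follow.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:uniform}$]
Take $D$ and~$e$ from Proposition~\ref{prop:degrees}. For given $n$
and~$d$ there are finitely many possibilities. The
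identities~\eqref{eqn:linear} form a homogeneous linear system in the
coefficients of~$G$. The entries of its matrix are integral forms of
degree~$e$, depending only on $n,d,D,e$, evaluated at the coefficients
of~$f$. If the matrix has rank~$r$, then by Cramer's rule its kernel has
a basis of vectors whose nonzero entries are $r\times r$ minors, up to
sign.

By the proposition, the linear map $G\mapsto G_0(X,f)$ does not vanish on
the whole kernel. So we may choose a basis vector~$G$ with
$G_0(X,f)\ne0$. Its entries are forms of degree~$re$ in the coefficients
of~$f$, drawn from a finite list that depends only on $n$ and~$d$. Thus
\eqref{eqn:triangle}, with $b=0$, gives
\[
  h(G)\le c_1h(\f)+c_2,
\]
where $c_1$ and~$c_2$ depend only on $n$ and~$d$. The number~$N$ of terms
of the~$G_i$ is likewise bounded in terms of $n$ and~$d$.

Let $U_\f$ be the set where $X_0\,G_0(X,f)\ne0$. The map~$\f$ is defined
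there because $e\ge1$. For $P=[x]\in U_\f(\Qbar)$ and $y=f(x)$, the
identities~\eqref{eqn:linear} give~\eqref{eqn:key}, and
hence~\eqref{eqn:end}. Since $e\le d^{n-1}$ and $h\ge0$, we conclude that
\[
  h(P)\le d^{n-1}h\bigl(\f(P)\bigr)+c_1h(\f)+c_2+\log N.
  \qedhere
\]
\end{proof}

\section{The least height expansion coefficient on $\PP^n$}
\label{section:mu}

Theorem~\ref{thm:uniform} shows that
$\overline\mu_d(\PP^n)\ge d^{-(n-1)}$. The opposite inequality is due to
Silverman \cite[\S4]{Sil}, who uses canonical heights for regular affine
automorphisms. A triangular automorphism gives it directly.

\begin{proof}[Proof of Corollary~$\ref{cor:mu}$]
For $n\ge2$, the automorphism
\[
  \f(x_1,\dots,x_n)=(x_1,\;x_2-x_1^d,\;\dots,\;x_n-x_{n-1}^d)
\]
of~$\AA^n$ defines a dominant self-map of~$\PP^n$ of degree~$d$. Let
$y=(y_1,\dots,y_n)$ have positive integer entries, of which $y_1$ is the
largest, and let $P=(x_1,\dots,x_n)=\f^{-1}(y)$. The~$x_i$ are positive
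integers with $x_1=y_1$ and $x_{i+1}=y_{i+1}+x_i^d\ge x_i^d$, so
\[
  h(P)\ge\log x_n\ge d^{n-1}\log y_1=d^{n-1}h\bigl(\f(P)\bigr).
\]
For any~$T$, the set of such~$y$ with $y_1\ge T$ is Zariski dense, since
it contains the boxes $\{q+1,\dots,2q\}\times\{1,\dots,q\}^{n-1}$ for all
large~$q$. Every nonempty open set therefore contains such points~$P$ of
arbitrarily large height, and $\mu(\f)\le d^{-(n-1)}$.
\end{proof}

\end{document}
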